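# Matrix product steady states for multi-species mass transfer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Totally asymmetric mass transfer models with $Q$ conserved species are considered on a ring, with parallel update and positive, site-independent transfer probabilities. We ask when the steady state is a product of matrices, a factorised state being the $1\times1$ case. The known condition for factorisation is shown to be necessary for matrices of any fixed finite size, for both discrete and continuous masses. For discrete masses the size may also be allowed to grow with the particle numbers, and the same condition is then necessary up to a twist with one parameter per pair of species. For two species, under a regularity condition on the matrices, we solve the problem completely. The solvable models are the factorised ones, the two-species $q$-Hahn models, and one further family in which the species move at different speeds. Its steady state and continuous time limit are given explicitly.

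## 1. Introduction

Models in which conserved masses pass stochastically between lattice sites are used to describe traffic, granular clustering and the rewiring of networks [1]. Much of our understanding of them, and of condensation in particular, comes from cases in which the steady state can be written down. It is therefore useful to know exactly which transfer rules allow this.

For factorised steady states in one dimension the answer is known. Evans, Majumdar and Zia [2] gave a necessary and sufficient condition for totally asymmetric transfer of one species, and Hanney [3] extended it to $Q$ species. Other lattices, and rates which depend on the arrival site, are treated in [4–6].

The structure of steady states which do not factorise was left open in [3]. The standard candidates are products over clusters of sites [7, 8] and products of matrices [9]. Both occur when the rates depend on neighbouring sites [7, 8, 10]. For rates which depend only on the departure site, the main examples come from integrability. Povolotsky [11] found the Bethe-solvable members of the one-species factorised class, the $q$-Hahn models. Kuniba, Mangazeev, Maruyama and Okado [12] constructed a multi-species version which does not factorise, and Kuniba and Okado [13, 14] expressed its steady state as a matrix product.

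Less is known in the converse direction. Evans and Waclaw [15] showed that pair-factorised states of the misanthrope process are in fact factorised. We know of no general necessary condition for a mass transfer model to have a matrix product steady state.

Here we derive such conditions, without assuming integrability or any local cancellation mechanism. Section 2 defines the model and states the results. Section 3 proves those which hold for every $Q$. The two-species classification occupies sections 4 and 5, and section 6 gives its continuous time limit. Continuous masses are treated in section 7.

## 2. $Q$-species mass transfer model in one dimension

Site $i$ of a ring of $L$ sites holds a mass vector $m^{(i)}\in\mathbb N^Q$, where $\mathbb N=\{0,1,\dots\}$. Subscripts label species, $e_a$ is a single particle of species $a$, and $|m|=\sum_a m_a$.

All sites are updated independently in each time step. A site holding $m$ sends $\mu$ to its right neighbour with probability $\psi(\mu|m)$ and keeps $\nu=m-\mu$. We assume that $\psi(\mu|m)>0$ for all $0\le\mu\le m$. Each sector of total mass $M$ then has a unique steady state, with positive weights. We write $p_a=\psi(e_a|e_a)$ and $\bar p_a=1-p_a$.

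### 2.1. Steady state

We say that the model has *matrix product steady states* if for each $M\ne0$ there are finite complex matrices $A_m$, independent of $L$, such that

$$F=\operatorname{Tr}A_{m^{(1)}}\cdots A_{m^{(L)}}\tag{1}$$

is a nonzero multiple of the steady state of sector $M$ for all sufficiently large $L$. The matrices and their size may depend on $M$. We call these states *regular* if each $A_0$ is invertible and (1) is valid for every $L\ge1$.

By [3], the steady state factorises, so that one may take $A_m=f(m)$, if and only if

$$\psi(\mu|m)=\frac{v(\mu)w(\nu)}{f(m)},\qquad f=v*w.\tag{2}$$

**Result 1.** *If the model has matrix product steady states, there are positive functions $v,w,f$ and positive numbers $q_{ab}$ such that*

$$\psi(\mu|m)=\frac{v(\mu)w(\nu)}{f(m)}\prod_{a<b}q_{ab}^{\,\nu_a\mu_b}.\tag{3}$$

*In particular, for $Q=1$ the steady state factorises.*

**Result 2.** *For every $Q$, condition (2) is necessary and sufficient for each of the following:*

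- *matrix product steady states whose matrices do not depend on $M$;*
- *cluster-factorised steady states $F=\prod_i g(m^{(i)},\dots,m^{(i+k)})$, with some finite range $k$, for all large $L$.*

Section 7 extends the first statement to continuous masses.

For the third result put

$$[x,y]_n=\prod_{k=0}^{n-1}(x-yq^k),\qquad (x)_n=[1,x]_n,\qquad (q)_m=(q)_{m_1}(q)_{m_2}.$$

By *reflection* we mean the replacement of $\psi(\mu|m)$ by $\psi(m-\mu|m)$. In a frame moving one site per time step this reverses the ring, so its effect on (1) is to transpose the matrices.

**Result 3.** *A two-species model has regular matrix product steady states if and only if either (2) holds or, up to reflection and exchange of the species, (3) holds with $q_{12}=q\in(0,1)$ and*

$$v(\mu)=\frac{[\beta,\gamma]_{|\mu|}}{(q)_\mu},\qquad w(\nu)=\gamma^{\eta\nu_1}\frac{(\beta)_{|\nu|}}{(q)_\nu},\qquad f(m)=\beta^{\eta m_1}\frac{(\gamma)_{|m|}}{(q)_m}.\tag{4}$$

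*The parameters belong to one of two families:*

- *family I: $\eta=0$, $\ 0\le\beta<1$, $\ \gamma<\beta$;*
- *family II: $\eta=1$, $\ 0<\gamma<\beta<1$.*

*For $M_2\ge1$ the steady state is given by (1) with $A_m=f(m)EB_2^{m_2}B_1^{m_1}$, where, for $n\ge0$,*

$$B_1|n\rangle=(1-q^n)|n-1\rangle,\qquad B_2|n\rangle=q^n|n\rangle,\qquad E|n\rangle=\gamma^{\eta n}\sum_{j\ge0}\frac{(\gamma)_j}{(q)_j}|n+j\rangle.\tag{5}$$

*In each sector these operators can be replaced by finite matrices.*

Family I is the model of [12], continued to $\gamma\le0$, and for it (5) is the solution of [13] up to normalisation. Family II and its steady state are, to our knowledge, new. In both families $p_2=(\beta-\gamma)/(1-\gamma)$ and $p_1=p_2/\beta^\eta$, so in family II species 1 is the faster.

For general $Q$, Result 3 applies to the sectors containing two species. A non-factorised model with regular states therefore has at least one pair with $q_{ab}\neq1$, and every such pair moves according to (4), up to the same symmetries.

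## 3. Proof of the conditions for $Q$ species

### 3.1. The algebra of a sector

Fix $M$, and let $D$ be the size of the matrices. Regard the $A_m$ as free symbols, graded by mass, and put $E=A_0$. Extend $F$ linearly, with value zero on words whose mass is not $M$. Define

$$\mathcal X(z,z')=\sum_{\nu,\mu}\psi(\mu|\nu+\mu)A_{\nu+\mu}\,z^\nu z'^\mu,\qquad A(z)=\mathcal X(z,z)=\sum_mA_mz^m .$$

The stationary master equation reads

$$F\big(A(z^{(1)})\cdots A(z^{(L)})\big)=F\big(\mathcal X(z^{(1)},z^{(2)})\cdots\mathcal X(z^{(L)},z^{(1)})\big).\tag{6}$$

Choose a polynomial $P$ in $E$ whose matrix is the spectral projector onto the nonzero eigenvalues of $E$. We take $P$ divisible by so high a power of $E$ that (6) applies to every product containing it. Put $\operatorname{tr}x=F(xP)$. Then $\operatorname{tr}x=\operatorname{tr}PxP$.

Call $x$ *null* if $\operatorname{tr}(yxy')=0$ for all words $y,y'$. Let $\mathcal A$ be the quotient of the free algebra by the null elements; this is the syntactic algebra of the series $\operatorname{tr}$ [16]. It is graded by mass, with components $\mathcal A_n$, $n\le M$.

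Every identity between the matrices which is homogeneous in mass holds in $\mathcal A$. Thus $\mathcal A$ is finite-dimensional, $P^2=P$ and $E^D(1-P)=0$. Also $A_M\ne0$ in $\mathcal A$, because the steady state weights are nonzero.

Define a linear map $x\mapsto\hat x$ on the free algebra by $\hat1=E$ and

$$A(z^{(1)})\cdots A(z^{(k)})\ \longmapsto\ \mathcal X(0,z^{(1)})\,\mathcal X(z^{(1)},z^{(2)})\cdots\mathcal X(z^{(k)},0).\tag{7}$$

This map preserves mass. Setting one $z^{(i)}$ to zero in (7) gives $\widehat{xEy}=\hat x\hat y$. Doing the same in (6) gives $\operatorname{tr}(xE)=\operatorname{tr}\hat x$. Hence, for any polynomials $g_i$ in $E$,

$$\operatorname{tr}(x_1Eg_1\cdots x_kEg_k)=\operatorname{tr}(\hat x_1g_1\cdots\hat x_kg_k).\tag{8}$$

### 3.2. Invertibility of $E$

We show that $E$ is invertible in $\mathcal A$, even if its matrix is singular. Let $\hat{\mathcal A}\subset\mathcal A$ be the image of all the $\hat x$. It is graded, closed under products, and contains $E$.

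*Step 1: $P\mathcal AP\subset\hat{\mathcal A}$.* For $x\in P\mathcal AP$, cyclicity of $F$ gives $\operatorname{tr}(yxy')=\operatorname{tr}(x\,Py'PyP)$. The form $\operatorname{tr}(xx')$ is therefore nondegenerate on $P\mathcal AP$.

Choose a basis $Px_iP$ of this space, and let $G$ be the polynomial $P^2/E$. By (8) with $g_1=g_2=G$, the elements $P\hat x_iG$ of $P\mathcal AP$ have the same Gram matrix as this basis. So they also form a basis, and they lie in $\hat{\mathcal A}$.

*Step 2: $\mathcal AP\subset\hat{\mathcal A}$ and $P\mathcal A\subset\hat{\mathcal A}$.* We prove $\mathcal A_nP\subset\hat{\mathcal A}$ by induction on $|n|$. The case $n=0$ is clear.

For $0\ne\mu\le n$, the induction hypothesis says that every element of $\mathcal A_{n-\mu}P$ has the form $\hat xP$. From (7),

$$\widehat{A_\mu x}=\psi(\mu|\mu)A_\mu\hat x+\big(\text{words beginning with }A_{\mu'},\ |\mu'|<|\mu|\big).$$

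A second induction, on $|\mu|$, gives $A_\mu\mathcal A_{n-\mu}P\subset\hat{\mathcal A}+E\mathcal A_nP$ for all $\mu\le n$. Hence $\mathcal A_nP\subset\hat{\mathcal A}+E\mathcal A_nP$. Iterating $D$ times and using step 1,

$$\mathcal A_nP\subset\hat{\mathcal A}+P\mathcal AP=\hat{\mathcal A}.$$

The proof for $P\mathcal A$ is the mirror image, using the leading term $\psi(0|\nu)\hat xA_\nu$ of $\widehat{xA_\nu}$.

*Step 3.* Suppose that $Eg=0$ in $\mathcal A$ for a polynomial $g$ in $E$. By (8), $\operatorname{tr}(\hat xg\hat y)=0$ for all $x,y$. By step 2, $g$ is null. The minimal polynomial of $E$ thus has a nonzero constant term, and $E$ is invertible.

It follows that $P=1$ in $\mathcal A$ and $\hat{\mathcal A}=\mathcal A$. Moreover $\operatorname{tr}(xy)=F(xPyP)$ is a symmetric, nondegenerate form on $\mathcal A$.

### 3.3. The twisted form

Put $\sigma(x)=E^{-1}\hat x$. Since $E^{-1}$ is a polynomial in $E$, (8) gives

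$$\operatorname{tr}(x_1\cdots x_k)=\operatorname{tr}\big(\sigma(x_1)\cdots\sigma(x_k)\big).$$

The elements $\sigma(x)$ span $\mathcal A$. The case $k=2$ therefore shows that $\sigma$ is well defined on $\mathcal A$. Comparing $k=2$ with $k=3$ shows that $\sigma(xy)=\sigma(x)\sigma(y)$.

Apply this to $A(z)A(z')$:

$$\mathcal X(0,z)\,\mathcal X(z,z')\,\mathcal X(z',0)=\mathcal X(0,z)\,\mathcal X(z,0)\,E^{-1}\,\mathcal X(0,z')\,\mathcal X(z',0).$$

The outer factors are power series with constant term $E$, so they can be cancelled. Taking coefficients in what remains,

$$\psi(\mu|\nu+\mu)A_{\nu+\mu}=\psi(0|\nu)\,\psi(\mu|\mu)\,A_\nu E^{-1}A_\mu .\tag{9}$$

Let $B_a=E^{-1}A_{e_a}$ and $B^m=B_Q^{m_Q}\cdots B_1^{m_1}$. The two ways of splitting $e_a+e_b$ into single particles in (9) give

$$B_aB_b=q_{ab}B_bB_a,\qquad q_{ab}=\frac{p_a\bar p_b\,\psi(e_b|e_a+e_b)}{\bar p_ap_b\,\psi(e_a|e_a+e_b)}.\tag{10}$$

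Adding one particle at a time in (9) gives $A_m=f(m)EB^m$. Here $f(m)>0$ depends on $\psi$ but not on the sector, and $f(0)=f(e_a)=1$.

Put $v(\mu)=\psi(\mu|\mu)f(\mu)$ and $w(\nu)=\psi(0|\nu)f(\nu)$. We have $B^\nu B^\mu=\prod_{a<b}q_{ab}^{\nu_a\mu_b}B^m$, and $B^m\ne0$ in the sector $M=m$. So (9) is equation (3), which proves Result 1.

For later use, the definition of $\sigma(A_m)$, together with $\sigma(E)=E$, now reads

$$f(m)\,\sigma(B^m)=\sum_{\mu+\nu=m}v(\mu)w(\nu)\,(E^{-1}B^\mu E)\,B^\nu .\tag{11}$$

### 3.4. Fixed matrices and cluster-factorised states

Sufficiency in Result 2 follows from [3]. For necessity we must show that every $q_{ab}$ equals 1.

Suppose that the matrices do not depend on $M$. Then $B_a$ is represented in all sectors by the same matrix $GA_{e_a}$. In the finite-dimensional algebra generated by the matrices, consider the ideal generated by $B_aB_b-q_{ab}B_bB_a$. Applying (10) in each sector shows that $\operatorname{Tr}(\,\cdot\,P)$ vanishes on this ideal.

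On the other hand, for each $k\geq1$ and large $r$, the number $\operatorname{Tr}(E^r(B_aB_b)^kP)$ is a nonzero multiple of a steady state weight. So $B_aB_b$ is not nilpotent in the quotient by the ideal. There $B_aB_b$ and $B_bB_a$ have the same nonzero spectral radius, which forces $q_{ab}=1$.

A cluster-factorised weight has the form (1) in each sector, with matrices indexed by the masses on $k$ consecutive sites. In the sector $e_a+e_b$, the weight

$$h(r,s)=\operatorname{tr}(A_{e_a}E^rA_{e_b}E^s)$$

then satisfies $h(r+1,s)=h(r,s+1)$ for large $r,s$. Every integer power of $E$ is a linear combination of large powers, so this holds for all integers $r,s$. Thus $h(-1,\ell)=h(\ell,-1)$. By (10) the ratio of these two numbers, which are nonzero for large $\ell$, is $q_{ab}$. This proves Result 2.

## 4. Two species: necessary conditions

Let $Q=2$, let the states be regular, and suppose that $q=q_{12}\ne1$. We work in the direct product of the algebras of all sectors, where (10) and (11) hold. Put

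$$X_a=p_aE^{-1}B_aE,\qquad Y_a=\bar p_aB_a,\qquad C_a=X_a+Y_a=\sigma(B_a).$$

Monomials such as $X^\mu$ are ordered like $B^\mu$. Equation (11) becomes

$$C^m=\sum_{\mu+\nu=m}\frac{v(\mu)w(\nu)}{f(m)\,p^\mu\bar p^\nu}\,X^\mu Y^\nu .\tag{12}$$

### 4.1. Independence of ordered monomials

For fixed $m$, the elements $X^\mu Y^{m-\mu}$ are linearly independent. To see this, evaluate in the sector $m+n$

$$\operatorname{tr}(EX^\mu Y^\nu B^n)=p^\mu\bar p^\nu\operatorname{tr}(EB^\nu B^nB^\mu)=p^\mu\bar p^\nu q^{\nu_1\mu_2}\,q^{n_1\mu_2-n_2\mu_1}\operatorname{tr}(EB^mB^n).$$

By regularity $\operatorname{tr}=F$, so the last trace is a nonzero multiple of the weight of the one-site ring. This is the only use of regularity. The functions $n\mapsto q^{n_1\mu_2-n_2\mu_1}$ are distinct characters of $\mathbb N^2$, and hence linearly independent. The claim follows.

### 4.2. The two-particle relations

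Let $U$ be the real plane with basis $X,Y$. Put $C=X+Y$, and let $\varepsilon$ be the antisymmetric form with $\varepsilon(X\otimes Y)=1$. A vector $u\in U$ defines an element $u_a$ for each species. A tensor $\zeta\in U\otimes U$ defines $\zeta_{ab}$ through $(u\otimes u')_{ab}=u_au'_b$, and similarly for three factors.

The relation $u_1u_2=qu_2u_1$ holds for $u=X,Y,C$. Hence $\zeta_{12}=q\zeta_{21}$ for every symmetric $\zeta$.

For $m=2e_a$, equation (12) says that $\rho^{(a)}_{aa}=0$, where

$$\rho^{(a)}=f(2e_a)\,C\otimes C-\frac{v(2e_a)}{p_a^2}X\otimes X-\frac{w(2e_a)}{\bar p_a^2}Y\otimes Y-X\otimes Y.\tag{13}$$

For $m=(1,1)$ it says that $qX_2Y_1=X_1Y_2+\xi_{12}$, where

$$\xi=f(1,1)\,C\otimes C-\frac{v(1,1)}{p_1p_2}X\otimes X-\frac{w(1,1)}{\bar p_1\bar p_2}Y\otimes Y-(1+q)X\otimes Y.\tag{14}$$

Thus $\varepsilon(\rho^{(a)})=-1$ and $\varepsilon(\xi)=-(1+q)$. By linearity, every tensor $\zeta$ obeys

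$$q\zeta_{21}=\big(\zeta+\varepsilon(\zeta)\xi\big)_{12}.\tag{15}$$

### 4.3. Consistency for three particles

Write $\rho=\rho^{(1)}$. By (15), the image of the map $\zeta\mapsto\zeta_{112}$ on $U^{\otimes3}$ contains the six independent ordered monomials of mass $(2,1)$. Its kernel therefore has dimension at most two, and equals $\rho\otimes U$.

To a tensor $\zeta=\sum y\otimes y'$ associate the $2\times2$ matrix $u\mapsto\sum\varepsilon(y'\otimes u)\,y$. Its trace is $-\varepsilon(\zeta)$. Its adjugate, denoted by a bar, is $u\mapsto\sum\varepsilon(u\otimes y)\,y'$. Let $\mathsf r$ and $\mathsf x$ be the matrices of $\rho$ and $\xi$, and put $\mathsf h=\mathsf x\bar{\mathsf r}$ and $\delta=\det\mathsf x$.

In the relation $u_2\rho_{11}=0$, move the species 2 factor to the right by applying (15) twice. The resulting tensor lies in the kernel just found. So, for some matrix $\mathsf n$ and all $u$,

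$$u\otimes\rho+(\mathsf h-1)u\otimes\xi+\xi\otimes\bar{\mathsf r}u=\rho\otimes\mathsf nu.\tag{16}$$

Contracting with $\varepsilon$ on the first two factors, and then on the last two, gives

$$\mathsf n=(q-\delta)\bar{\mathsf r}+\bar{\mathsf x},\qquad \mathsf r\mathsf n=q(1-\mathsf h).$$

Since $\mathsf r\bar{\mathsf x}=\operatorname{Tr}\mathsf h-\mathsf h$, these combine into

$$(1-q)\mathsf h=(q-\delta)\det\mathsf r+\operatorname{Tr}\mathsf h-q.$$

As $q\neq1$, the matrix $\mathsf h$ is a scalar. If it were zero, then $\mathsf x\neq0$ would give $\det\mathsf r=0$, and the last equation would give $q=0$. So $\mathsf r$ is invertible and $\mathsf x$ is proportional to it. Comparing traces gives $\xi=(1+q)\rho$, whence $\mathsf h=\delta/(1+q)$.

Equation (16) now says that $(\delta-q)\,u\otimes\rho\in\rho\otimes U$ for every $u$. Since $\rho$ has rank two, $\delta=q$. Thus $\mathsf x$ has eigenvalues $1$ and $q$. If $S$ and $T$ are the respective eigenvectors, then

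$$\xi\ \propto\ S\otimes T-q\,T\otimes S.$$

Exchanging the species replaces $q$ by $1/q$ and $\xi$ by $\xi/q$, and so exchanges $S$ with $T$. In particular $\rho^{(2)}$ is also proportional to $\xi$. Therefore $\xi_{11}=\xi_{22}=0$, while (15) gives $\xi_{12}+\xi_{21}=0$. For commuting variables $z_1,z_2$, these relations say that

$$\mathbf S\mathbf T=q\,\mathbf T\mathbf S,\qquad \mathbf S=z_1S_1+z_2S_2,\quad \mathbf T=z_1T_1+z_2T_2.\tag{17}$$

### 4.4. Conservation of probability

Let $\pi_a$ be the linear form on $U$ with $\pi_a(X)=p_a$ and $\pi_a(Y)=\bar p_a$. By (13) and (14), the normalisation of $\psi$ for two particles reads

$$(\pi_a\otimes\pi_a)\rho^{(a)}=0,\qquad(\pi_1\otimes\pi_2+q\,\pi_2\otimes\pi_1)\xi=0 .$$

Equivalently, $\pi_a(S)\pi_a(T)=0$ and $\pi_1(S)\pi_2(T)=0$.

The solution $\pi_1(S)=\pi_2(S)=0$ becomes case I below when the species are exchanged. Two cases remain:

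$$\text{I: }\ \pi_1(T)=\pi_2(T)=0,\qquad\qquad\text{II: }\ \pi_1(S)=\pi_2(T)=0.$$

Case II is preserved by the exchange, so there we may assume $q<1$.

Normalise $S$ by $\pi_2(S)=1$. There are real numbers $\alpha,\beta,\gamma$ such that

$$X=p_2(S-\alpha T),\qquad Y=\bar p_2(S-\gamma T),\qquad C=S-\beta T.$$

Here $\alpha\ne\gamma$, and $\beta=p_2\alpha+\bar p_2\gamma$ lies strictly between them. Now use $\pi_1(C)=1$. In case I it gives $p_1=p_2$. In case II it gives $p_1/p_2=\alpha/\beta$ and $\bar p_1/\bar p_2=\gamma/\beta$.

### 4.5. The transfer probabilities

Any two elements with $\mathbf S\mathbf T=q\mathbf T\mathbf S$ satisfy

$$\frac{[\alpha,\gamma]_n}{(q)_n}(\mathbf S-\beta\mathbf T)^n=\sum_{j=0}^n\frac{[\beta,\gamma]_j\,[\alpha,\beta]_{n-j}}{(q)_j\,(q)_{n-j}}(\mathbf S-\alpha\mathbf T)^j(\mathbf S-\gamma\mathbf T)^{n-j}.\tag{18}$$

This is a form of the noncommutative binomial formula of Rosengren [17] and Povolotsky [11]. To check it, take $\alpha=1$ by homogeneity and write $\mathbf T=y\mathbf S$ with $\mathbf Sy=qy\mathbf S$. Then $(\mathbf S-c\mathbf T)^n=(cy)_n\mathbf S^n$, and (18) becomes the $q$-Pfaff–Saalschütz sum [18]

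$$\sum_{j=0}^n\frac{(q^{-n})_j(a)_j(b)_j\,q^j}{(q)_j(c)_j(abq^{1-n}/c)_j}=\frac{(c/a)_n(c/b)_n}{(c)_n(c/ab)_n}$$

with $a=\gamma/\beta$, $b=y$ and $c=\gamma y$. Degenerate parameter values follow by continuity.

Apply (18) to (17), and expand each power by the $q$-binomial theorem,

$$\frac{(z_1u_1+z_2u_2)^n}{(q)_n}=\sum_{|m|=n}\frac{z^m\,u_2^{m_2}u_1^{m_1}}{(q)_m}\qquad(u_1u_2=qu_2u_1).\tag{19}$$

This gives a second expansion of $C^m$ in ordered monomials. By section 4.1 we may compare its coefficients with those of (12):

$$\frac{[\alpha,\gamma]_{|m|}}{(q)_m}\,\psi(\mu|m)=q^{\nu_1\mu_2}\,\frac{[\beta,\gamma]_{|\mu|}}{(q)_\mu}\,\frac{[\alpha,\beta]_{|\nu|}}{(q)_\nu}\Big(\frac{p_1}{p_2}\Big)^{\mu_1}\Big(\frac{\bar p_1}{\bar p_2}\Big)^{\nu_1}.\tag{20}$$

None of these brackets vanishes. Indeed, take $m=ne_2$ and suppose that $[\alpha,\beta]_{n-1}\ne0$. The choice $\mu=e_2$ gives $[\alpha,\gamma]_n\neq0$. Positivity of $\psi$ then gives $[\alpha,\beta]_n\ne0$ and $[\beta,\gamma]_n\ne0$.

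In case I, the resulting expression for $\psi$ is invariant under

$$(\mu,\nu,\alpha,\gamma,q)\to(\nu,\mu,\gamma,\alpha,1/q).$$

This follows by writing $x-yq^k=-q^k(y-xq^{-k})$ in every factor and using $\nu_1\mu_2+\mu_1\nu_1+\mu_2\nu_2-|\mu||\nu|=-\mu_1\nu_2$. After a reflection we may thus assume $q<1$ in case I too.

Finally, positivity of the ratios of successive probabilities for $m=(j+k+1)e_2$ gives

$$\frac{\beta-\gamma q^j}{\alpha-\beta q^k}>0\qquad\text{for all }j,k\ge0.$$

A common rescaling of $\alpha,\beta,\gamma$ does not change $\psi$, so we may take all numerators and denominators positive. Then $\alpha>\beta\ge0$ and $\beta>\gamma$, and we rescale to $\alpha=1$. In case II, $\gamma/\beta>0$ gives $\gamma>0$ as well. Equation (20) is now (3) with (4), in the stated ranges. This proves necessity in Result 3.

## 5. Two species: proof of the steady state

Take $v,w,f$ from (4); they are positive in the stated ranges. With the operators (5), which satisfy $B_1B_2=qB_2B_1$, put

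$$V(z)=\sum_\mu v(\mu)z^\mu B^\mu,\qquad W(z)=\sum_\nu w(\nu)z^\nu B^\nu .$$

### 5.1. Normalisation

Apply (18) with $\alpha=1$ and with the order of all products reversed. For family I take $(\mathbf S,\mathbf T)=(z_1B_1+z_2B_2,\,0)$. For family II take $(\mathbf S,\mathbf T)=(z_2B_2,\,-z_1B_1)$. In both cases $\mathbf T\mathbf S=q\mathbf S\mathbf T$, as the reversed formula requires. Using (19), we obtain

$$W(z)V(z)=\sum_mf(m)z^mB^m .$$

This says that $\sum_\mu\psi(\mu|m)=1$.

### 5.2. Stationarity

Identify $|n\rangle$ with $t^n$, and let the operators act on formal Laurent series. Then $B_2g(t)=g(qt)$ and $B_1=t^{-1}(1-B_2)$. We introduce an operator $K$ which commutes with $E$.

For family I, $E$ is multiplication by $(\gamma t)_\infty/(t)_\infty$. Let $K$ be multiplication by $(\gamma t)_\infty/(\beta t)_\infty$.

For family II, define

$$H_cg(t)=\frac{(ct)_\infty}{(t)_\infty}\,g(ct),\qquad\text{so that}\qquad H_cH_{c'}=H_{cc'},\quad H_c^{-1}tH_c=t/c.$$

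Then $E=H_\gamma$ and $B_2=(1-t)H_q$. Let $K=H_{\gamma/\beta}$.

In both cases put $\theta=t/\gamma^\eta$ and $J=(1-\gamma\theta)^{-1}B_2$, and define

$$\mathbf T=(z_2\theta-z_1)J,\qquad \mathbf S=\theta^{-1}(z_1+\mathbf T).$$

Since $\mathbf T\theta=q\theta\mathbf T$, we have $\mathbf S\mathbf T=q\mathbf T\mathbf S$.

Direct conjugation gives $E^{-1}B_2E=(1-\theta)J$ and $K^{-1}B_2K=(1-\beta\theta)J$. It also gives $E^{-1}tE=\theta$ and $K^{-1}tK=\beta^\eta\theta$. Hence

$$\begin{aligned}\mathbf S-\gamma\mathbf T&=\gamma^\eta z_1B_1+z_2B_2,\\ \mathbf S-\mathbf T&=E^{-1}(z_1B_1+z_2B_2)E,\\ \mathbf S-\beta\mathbf T&=K^{-1}(\beta^\eta z_1B_1+z_2B_2)K.\end{aligned}$$

Substituting these into (18), with $\alpha=1$, and using (19), we find

$$V(z)EW(z)=K^{-1}A(z)K.\tag{21}$$

By (3), $\mathcal X(z,z')=EW(z)V(z')$. Regrouping the factors cyclically, the right side of (6) becomes $\operatorname{Tr}\prod_iV(z^{(i)})EW(z^{(i)})$. By (21) this equals the left side.

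These manipulations of traces over the levels $n\ge0$ are valid when $M_2\geq1$. Split each operator into pieces which shift the level by a fixed amount. Only $B_1$ lowers the level, so finitely many products of pieces contribute in a given sector. Because $K$ and $K^{-1}$ occur in pairs, each product has diagonal entries $O(q^{nM_2})$. Its trace therefore converges absolutely and is cyclic.

The weights are positive for every $L\ge1$. Indeed, all entries in (5) are nonnegative, and one factor $E$ can restore with positive weight the levels removed by the factors $B_1$. If $M_2=0$, the twist in (3) is absent and the steady state factorises.

### 5.3. Reduction to finite matrices

Put $\kappa=\gamma^\eta$. A sequence of levels contributing to the $n$th diagonal entry stays within distance $M_1$ of $n$. Restrict the operators to the levels $n+d$, $|d|\le M_1$. Remove the factor $\kappa^n$ from $E$, and replace $q^n$ by a variable $y$. This gives finite matrices $A_m[y]$, with $A_0[y]$ triangular and invertible. Negative levels cause no error, since $B_1|0\rangle=0$.

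The $n$th diagonal entry is then $\kappa^{nL}\Pi(q^n)$, where

$$\Pi(y)=\Big(\prod_iA_{m^{(i)}}[y]\Big)_{00}=\sum_{j=M_2}^{|M|}\Pi_jy^j .$$

Summing over $n$ gives the weight $\sum_j\Pi_j/(1-\kappa^Lq^j)$.

Multiply this weight by the positive number $\prod_j(1-\kappa^Lq^j)$. By interpolation, each $\Pi_j$ is a fixed linear combination of values $\Pi(y_k)$. The rescaled weight is thus a fixed linear combination of terms $\kappa^{iL}\Pi(y_k)$. It can be written as

$$\langle\ell|N_{m^{(1)}}\cdots N_{m^{(L)}}|r\rangle,$$

where $N_m$ is the direct sum of the matrices $\kappa^iA_m[y_k]$.

Next tensor $N_m$ with the shift by $m$ on the set $\{n\in\mathbb N^2:n\le M\}$. Tensor $|r\rangle$ with the state $0$ and $\langle\ell|$ with the state $M$. The matrix element now vanishes on words of any mass other than $M$.

Finally take the matrices $(1+|m|\,|r\rangle\langle\ell|)N_m$ and expand the trace of their product. Terms with no factor $|r\rangle\langle\ell|$, or with more than one, vanish. The remaining terms give $|M|$ times the rescaled weight. The matrix of an empty site is $N_0$, which is invertible. This completes the proof of Result 3.

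## 6. Continuous time limit

The weights depend on $\beta$ only through an overall factor. For $\gamma>0$, set $\beta=\gamma(1+\mathrm dt)$ and let $\mathrm dt\to0$. The state (5) is then stationary for the continuous time process in which $\mu\ne0$ hops with rate

$$u(\mu|m)=\gamma^{\mu_2+(1-\eta)\mu_1}\,q^{\nu_1\mu_2}\,\frac{(q)_m\,(q)_{|\mu|-1}}{(q)_\mu\,(q)_\nu}\,\frac{(\gamma)_{|\nu|}}{(\gamma)_{|m|}}.\tag{22}$$

For $\eta=0$ these are the rates of [12], up to the unit of time.

### 6.1. Two particles

The two families differ already for one particle of each species. Let species 2 be $r$ sites ahead of species 1, with $0<r<L$. Exactly one factor $E$ raises the level in (5), and summing over its position gives

$$F\propto q(L-r)+r\quad\text{(family I)},\qquad F\propto1-q\gamma^L-(1-q)\gamma^r\quad\text{(family II)}.$$

In family I the correlation extends around the whole ring. In family II it decays exponentially ahead of the faster particle.

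## 7. Generalisation to continuous masses

Now let $m\in(0,\infty)^Q$, and let $\psi(\mu|m)$ be a density which is positive and continuous for $0<\mu<m$. Let $A_m$ be a continuous $D\times D$ matrix function whose Laplace transform converges absolutely at some point. We prove the following extension of Result 2.

*If (1) is stationary and not identically zero for all large $L$, then $\psi$ has the form (2).*

Multiplying by an exponential, we may take $A_m$ integrable. We may also replace it by the direct sum of its nonzero irreducible diagonal blocks, since this leaves (1) unchanged. The $A_m$ then have no common null vector on either side. Put

$$\mathcal X(s,t)=\iint\psi(\mu|\nu+\mu)A_{\nu+\mu}\,e^{-s\cdot\nu-t\cdot\mu}\,\mathrm d\nu\,\mathrm d\mu,\qquad A(s)=\mathcal X(s,s).$$

Stationarity again takes the form (6).

*Step 1: no common null vectors.* Let $\Lambda=[k,2k]^Q$ with $k$ large. We claim that, for each $t\in\Lambda$, the matrices $\mathcal X(s,t)$, $s\in\Lambda$, have no common right null vector.

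Otherwise, along a sequence $k\to\infty$, there are points $t_k\in[k,2k]^Q$ and unit null vectors $n_k\to n$. Uniqueness of the Laplace transform gives, for almost every $\nu$,

$$\int\psi(\mu|\nu+\mu)e^{-t_k\cdot\mu}A_{\nu+\mu}\,n_k\,\mathrm d\mu=0.$$

After normalisation, the scalar weight in this integral concentrates at $\mu=0$. Hence $A_\nu n=0$ for almost every $\nu$, a contradiction. The same argument applies to the left null vectors of $\mathcal X(t,s)$.

By compactness, one finite set $\Sigma\subset\Lambda$ of values of $s$ suffices for all $t\in\Lambda$. Enlarge $\Sigma$ so that the $A(s)$, $s\in\Sigma$, span the same space as the $A_m$.

*Step 2: factorisation of $\mathcal X$.* Consider two representations on $\mathbb C^D\otimes\mathbb C^\Sigma$ of the free algebra with generators labelled by $(s,t)\in\Sigma^2$. With $e_{st}$ the matrix units, they are

$$\mathcal X(s,t)\otimes e_{st}\qquad\text{and}\qquad A(s)\otimes e_{st}.$$

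Call an irreducible representation trivial if all generators act as zero. By (6), the traces of all long words agree in the two representations. On inequivalent nontrivial irreducibles, long words span the full product of matrix algebras. So the two representations have the same nontrivial composition factors, with multiplicities.

Both representations split according to the blocks of $A_m$. In the second, each block has exactly one nontrivial factor, namely $\bigoplus_s\operatorname{range}A(s)\otimes e_s$, with $A(s)$ restricted to that block. This subspace is irreducible because the block is, and the generators act as zero on the quotient.

In the first representation, step 1 shows that no block has a trivial subrepresentation or quotient. Each block thus has at least one nontrivial factor, and by counting it has exactly one. A composition series must both begin and end with that factor, so the block is irreducible.

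Comparing dimensions shows that each $A(s)$ is invertible and that the two representations are equivalent. The equivalence preserves each summand $\mathbb C^D\otimes e_s$, which is the joint range of the generators $(s,t)$. Hence $\mathcal X(s,t)=R_s^{-1}A(s)R_t$ for some invertible matrices $R_s$. Since $\Sigma$ may be enlarged at will,

$$\mathcal X(s,t)=\mathcal X(s,s_0)\,\mathcal X(s_0,s_0)^{-1}\,\mathcal X(s_0,t)\qquad(s,t,s_0\in\Lambda),$$

with all factors invertible.

*Step 3: return to masses.* Inverting the transforms gives, almost everywhere,

$$\psi(\mu|\nu+\mu)A_{\nu+\mu}=\mathcal W_\nu\mathcal V_\mu,\tag{23}$$

where $\mathcal W$ and $\mathcal V$ have invertible transforms on $\Lambda$. The ranges of finitely many typical values $\mathcal V_\mu$ therefore span $\mathbb C^D$. Solving (23) at those values gives a continuous version of $\mathcal W$, and likewise of $\mathcal V$. So (23) holds everywhere.

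The $\mathcal W_\nu$ have no common null vector, so $\ker\mathcal V_\mu=\bigcap_{m>\mu}\ker A_m$. This is zero for small $\mu$. Similarly $\mathcal W_\nu$ is invertible for small $\nu$.

If $\mathcal V_m$ and $\mathcal W_m$ are invertible, then so is $A_{2m}$. By (23), $\mathcal V_{m'}$ and $\mathcal W_{m'}$ are then invertible for all $m'<2m$. Hence all these matrices are invertible everywhere.

Taking determinants in (23) gives (2), with $v=|\det\mathcal V|^{1/D}$, $w=|\det\mathcal W|^{1/D}$ and $f=|\det A|^{1/D}$. The identity $f=v*w$ follows from the normalisation of $\psi$.

## 8. Conclusion

We have shown that the factorisation condition of [2, 3] is also the exact condition for solvability by matrices of any fixed size and, for discrete masses, by clusters of any fixed range. Further solvable models require at least two species, matrices which depend on the particle numbers, and transfer probabilities of the twisted form (3). For two species, the non-factorised models with regular states are the two families (4).

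Two questions remain open. We do not know whether dropping regularity admits further two-species models. For $Q\ge3$ we have the necessary form (3) and the constraints on pairs of species, but not a full classification.

Our proofs also use strictly positive, totally asymmetric transfer. They do not cover bounded hops, for which other matrix product states are known [19], or transfer in both directions.
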